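\documentclass[a4paper,11pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\vol}{vol}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title{A counterexample to the central point conjecture for flats, and $k$-centerpoints up to an exponential factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
(i) We settle Karasev's central point conjecture for $k$-flats in $\R^d$. It is known for $k=0$ and $k=d-1$, and we show that it is false for every $k$ in between.
(ii) For the $k$-simplices spanned by $n$ points, we find a point $q$ such that, for all $k$ at once, every $(d-k)$-half-flat through $q$ meets at least $\bigl(\frac{n}{e(d+1)}\bigr)^{k+1}-O(n^k)$ of them. This gives the affine and the topological $k$-centerpoint conjectures of Mustafa, Ray and Shabbir up to a factor $e^{k+1}$. We do not obtain the conjectured constant itself.
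(iii) The second result comes from a spread version of the first selection lemma: some point lies in a random spanned simplex which has any $s$ given points among its vertices with probability at most $(e(d+1)/n)^s$.
\end{abstract}

\section{Introduction and Preliminaries}\label{intro}

The centerpoint theorem concerns the number of points in a halfspace. Two conjectures extend it by replacing the points with $k$-dimensional objects and the halfspace with half of a $(d-k)$-flat. The objects are arbitrary $k$-flats in one conjecture, and the $k$-simplices spanned by a point set in the other. In the first part of the paper we disprove the conjecture on flats in all of its open cases. In the second part we prove the conjecture on simplices up to a factor exponential in $k$.

We begin by fixing some terminology. A \emph{$j$-flat} is an affine subspace of dimension $j$. For $j\geq 1$, a \emph{$j$-half-flat} is one of the two closed parts into which a $j$-flat is cut by a $(j-1)$-flat, called its \emph{boundary}. A $0$-half-flat is a point. A set $P\subset\R^d$ is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent. The convex hull of $k+1$ points of such a set is a \emph{$k$-simplex spanned by $P$}. We write $[n]=\{1,\ldots,n\}$. Constants hidden by the $O$-notation depend only on $d$.

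\subsection{Central points for flats}
Karasev \cite[Conjecture 2]{Ka08} proposed the following statement.

\begin{conjecture}[\bf Central Point Conjecture for $k$-Flats]\label{conj:flats}
For $0\leq k\leq d-1$ there is a constant $c(k,d)>0$ with the following property. For every absolutely continuous, compactly supported probability measure on the space of $k$-flats in $\R^d$, there is a point $q$ such that every $(d-k)$-half-flat containing $q$ is met by a set of flats of measure at least $c(k,d)$.
\end{conjecture}

It is the use of half-flats that gives the statement its content, since almost every $k$-flat meets a given full $(d-k)$-flat. The case $k=0$ is Rado's centerpoint theorem \cite{Ra46}. The case $k=d-1$ is the dual central point theorem \cite{Ka08}, which is closely related to the theorem of Amenta et al.\ on regression depth \cite{ABET}. In both cases the constant is $\frac1{d+1}$. We show that these are the only true cases.

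\begin{theorem}[\bf No Central Point for Flats]\label{thm:flats}
Let $1\leq k\leq d-2$ and $N>k$. There exist nonempty open sets $U_1,\ldots,U_N$ of $k$-flats in $\R^d$ such that every point of $\R^d$ lies on the boundary of a $(d-k)$-half-flat that meets flats from at most $k$ of these sets. In particular, Conjecture~\ref{conj:flats} holds if and only if $k=0$ or $k=d-1$.
\end{theorem}

For the last sentence, put an absolutely continuous measure of mass $1/N$ and compact support on each $U_r$. This forces $c(k,d)\leq k/N$ for every $N$.

The closest earlier result that we know is due to Cheong, Goaoc and Holmsen \cite{CGH}. They used lines on a ruled surface to show that lines in $\R^3$ have no weak $\eps$-nets of bounded size with respect to convex sets. Our example is in the same spirit, in that all its flats pass close to a few common transversal segments.

\subsection{$k$-centerpoints}
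Next, we pass from arbitrary flats to spanned simplices. The conjecture below is due to Mustafa, Ray and Shabbir \cite{MRS15}; see also the survey of De Loera et al.\ \cite{DGMM}. We give it in asymptotic form.

\begin{conjecture}[\bf $k$-Centerpoint Conjecture]\label{conj:simplices}
Let $0\leq k\leq d$, and let $P\subset\R^d$ be a set of $n$ points in general position. There is a point $q$ such that every $(d-k)$-half-flat containing $q$ meets at least $(1-o(1))\bigl(\frac n{d+1}\bigr)^{k+1}$ of the $k$-simplices spanned by $P$.
\end{conjecture}

The conjecture also has a \emph{topological} version for $k<d$. There a $(d-k-1)$-flat moves continuously from a position containing $q$ to a position disjoint from $\conv(P)$. We call such a motion an \emph{escape from $q$}. One counts the $k$-simplices that the flat meets at some time.

The case $k=0$ is again the centerpoint theorem. The case $d=2$, $k=1$ was proved in \cite{MRS11}. The case $k=d$ asks for the best constant in the first selection lemma of Boros and F\"uredi \cite{BF84} and B\'ar\'any \cite{Ba82}. Its value was conjectured by Bukh, Matou\v{s}ek and Nivasch \cite{BMN}, who proved the matching upper bound. After the work of Gromov \cite{Gr10}, the sharp constant was recently obtained by Norin \cite{No26}.

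For the other values of $k$ we are aware of two general bounds, which we compare by the factor they lose against the conjecture. A centerpoint guarantees $\binom{n/(d+1)}{k+1}$ simplices (see \cite{DGMM}), so it loses $(k+1)!$. Norin's point loses $(d+1)^{d-k}/(d-k)!$. Indeed, each $d$-simplex containing that point has a $k$-face meeting the half-flat, and a $k$-simplex is a face of at most $n^{d-k}/(d-k)!$ spanned $d$-simplices.

To state our bound, let
$$\kappa_s=\Bigl(\frac{d+1}{d+1-s}\Bigr)^{d+1-s}\quad(1\leq s\leq d),\qquad \kappa_{d+1}=1 .$$
The inequality $1+x\leq e^x$ shows that $\kappa_s\leq e^s$.

\begin{theorem}[\bf $k$-Centerpoints up to an Exponential Factor]\label{thm:kcenter}
Let $P\subset\R^d$ be a set of $n$ points in general position. There is a point $q$ such that, for every $0\leq k\leq d$, every $(d-k)$-half-flat containing $q$ meets at least
$$\frac1{\kappa_{k+1}}\Bigl(\frac n{d+1}\Bigr)^{k+1}-O(n^k)$$
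of the $k$-simplices spanned by $P$. For $k<d$, the same bound holds for every escape of a $(d-k-1)$-flat from $q$.
\end{theorem}

This improves both bounds above whenever $5\leq k\leq d-2$. The first loss exceeds $e^{k+1}$ for $k\geq5$, and the second equals $\kappa_{k+1}\cdot(d-k)^{d-k}/(d-k)!$. For example, when $k\approx d/\ln d$ both of them are $e^{(1+o(1))d}$, while ours is $e^{o(d)}$. We stress that Theorem~\ref{thm:kcenter} does not settle Conjecture~\ref{conj:simplices}, since $\kappa_{k+1}>1$ for $k<d$.

\subsection{A spread selection lemma}
A random set is called \emph{spread} if the probability that it contains a given set decays geometrically in the size of that set (cf.\ \cite{FKNP}). Theorem~\ref{thm:kcenter} is deduced from the fact that the simplices containing a suitable point carry a spread distribution.

\begin{theorem}[\bf Spread Selection Lemma]\label{thm:spread}
Let $p_1,\ldots,p_n\in\R^d$ be points, not necessarily distinct. There exist a point $q$ and a random set $\sigma\subset[n]$ such that always $|\sigma|\leq d+1$ and $q\in\conv\{p_i:i\in\sigma\}$, and such that
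$$\Pr[A\subset\sigma]\leq\kappa_s\Bigl(\frac{d+1}n\Bigr)^s$$
for every $1\leq s\leq d+1$ and every $s$-element set $A\subset[n]$.
\end{theorem}

The case $s=d+1$ gives the sharp first selection lemma, so we claim no novelty for it. The new content is the control of the smaller faces. Our main tool is the convex partition method from Gromov's waist inequality \cite{Gr03}, as developed by Memarian \cite{Me11} and Klartag \cite{Kl17}. The factors $\kappa_s$ cannot all be replaced by $1$, as we explain in Remark~\ref{rem:pentagon}.

\section{A Counterexample to the Central Point Conjecture for Flats}\label{sec:flats}

The idea is easiest to see for lines in $\R^3$. Suppose that all our lines meet a line $\Lambda$, and let $q\notin\Lambda$. In the plane spanned by $q$ and $\Lambda$, take the half-plane which is bounded by the parallel to $\Lambda$ through $q$ and avoids $\Lambda$. It meets only those of our lines that lie in this plane. If the lines have two skew transversals, then one of the two can be used for every $q$. What remains is to make this stable under perturbation, uniformly in $q$.

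We work in $\R^{k+2}$ and write $\hat x=(x,1)\in\R^{k+3}$ for $x\in\R^{k+2}$. Fix $2k+2$ points $a_0,b_0,\ldots,a_k,b_k\in\R^{k+2}$ in general position. For $t=(t_0,\ldots,t_k)\in[0,1]^{k+1}$, let
$$y_l(t)=(1-t_l)a_l+t_lb_l\qquad(0\leq l\leq k).$$
For $i\in\{0,1\}$, let $V_i$ be the linear span of $\hat a_i$ and $\hat b_i$. Since $k+3\geq4$, general position gives $V_0\cap V_1=\{0\}$. For $v\in\R^{k+3}$ we define
$$D_i(v,t)=\det\bigl(v,\ \hat a_i,\ \hat b_i,\ (\hat y_l(t))_{l\neq i}\bigr).$$

\begin{lemma}\label{lem:forms}
For every $N>k$ there exist $t^{1},\ldots,t^{N}\in[0,1]^{k+1}$ and $\eta>0$ with the following property. For every unit vector $v\in\R^{k+3}$ there is an $i\in\{0,1\}$ such that $|D_i(v,t^r)|\geq\eta$ for all but at most $k$ indices $r\in[N]$.
\end{lemma}

\begin{proof}
Fix $i$. Each linear form $D_i(\cdot,t)$ vanishes on $V_i$. Conversely, suppose that $D_i(v,t)=0$ for all $t$. Taking $t=0$, we see that $v$ is a linear combination of the $k+2$ independent vectors $\hat a_i$, $\hat b_i$ and $\hat a_l$ $(l\neq i)$. Let $\gamma_l$ be the coefficient of $\hat a_l$. Now fix $l\neq i$, and take $t_l=1$ with all other entries of $t$ equal to $0$. Then $D_i(v,t)$ is, up to sign, $\gamma_l$ times the determinant of $\hat a_0,\ldots,\hat a_k,\hat b_i,\hat b_l$. This determinant is nonzero, so $\gamma_l=0$. Hence $v\in V_i$.

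It follows that the forms $D_i(\cdot,t)$ span the annihilator of $V_i$, which has dimension $k+1$. So the determinant of $k+1$ such forms, written in a basis of the annihilator, is a nonzero polynomial in their parameters. We can therefore choose $t^1,\ldots,t^N$ so that, for both values of $i$, any $k+1$ of the forms $D_i(\cdot,t^r)$ are a basis of the annihilator of $V_i$.

Let $\eta_i(v)$ be the $(k+1)$-st smallest of the $N$ numbers $|D_i(v,t^r)|$. This is a continuous function of $v$, and it is positive outside $V_i$. As $V_0\cap V_1=\{0\}$, the function $\max(\eta_0,\eta_1)$ has a positive minimum $\eta$ on the unit sphere.
\end{proof}

For $q\in\R^{k+2}$ and $i\in\{0,1\}$, put
$$h_i(q)=\{q+\alpha(b_i-a_i)+\beta(q-a_i):\ \alpha\in\R,\ \beta\geq0\}.$$
If $\hat q\notin V_i$, this is a half-plane with $q$ on its boundary.

\begin{lemma}\label{lem:miss}
For every $\eta>0$ there is a $\delta>0$, independent of $q$, $t$ and $i$, for which the following holds. Suppose that $|D_i(\hat q/|\hat q|,t)|\geq\eta$ and that $|x_l-y_l(t)|<\delta$ for $0\leq l\leq k$. Then $\aff\{x_0,\ldots,x_k\}$ is disjoint from $h_i(q)$.
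\end{lemma}

\begin{proof}
Write $v=\hat q/|\hat q|$ and $y_l=y_l(t)$. Assume that a point $z=\sum_l\gamma_lx_l$ with $\sum_l\gamma_l=1$ belongs to $h_i(q)$. By the definition of $h_i(q)$ we have $\hat z\in cv+V_i$, where $c=(1+\beta)|\hat q|\geq1$. Let $\Gamma=\max_l|\gamma_l|$. Since $\hat y_i\in V_i$, there is a $w\in V_i$ with
$$cv+w-\sum_{l\neq i}\gamma_l\hat y_l=\sum_{l=0}^k\gamma_l(\hat x_l-\hat y_l).$$
The right-hand side has length at most $(k+1)\delta\Gamma$. The vectors $v,\hat a_i,\hat b_i,(\hat y_l)_{l\neq i}$ have bounded length, and their determinant is at least $\eta$ in absolute value. Hence Cramer's rule gives
$$c\leq C\delta\Gamma/\eta\qquad\text{and}\qquad|\gamma_l|\leq C\delta\Gamma/\eta\quad(l\neq i),$$
where $C$ depends only on the points $a_0,b_0,\ldots,a_k,b_k$.

Choose $\delta=\eta/(4kC)$. From $\sum_l\gamma_l=1$ we get $\Gamma\leq1+\sum_{l\neq i}|\gamma_l|\leq1+\Gamma/4$, so $\Gamma\leq4/3$. But then $c\leq1/3$, a contradiction.
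\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
Take $t^1,\ldots,t^N$ and $\eta$ from Lemma~\ref{lem:forms}, and $\delta$ from Lemma~\ref{lem:miss}. Let $\pi:\R^d\to\R^{k+2}$ be the projection onto the first $k+2$ coordinates. Define $U_r$ as the set of all $k$-flats in $\R^d$ that are spanned by points $x_0,\ldots,x_k$ with $|\pi(x_l)-y_l(t^r)|<\delta$ for all $l$. This set is nonempty. It is open, because a flat close to $\aff\{x_0,\ldots,x_k\}$ is spanned by points close to $x_0,\ldots,x_k$.

Let $p\in\R^d$ and $q=\pi(p)$. Choose $i$ by applying Lemma~\ref{lem:forms} to $\hat q/|\hat q|$. Since $N>k$, at least one of the determinants is nonzero, and so $\hat q\notin V_i$. Thus $h=\pi^{-1}(h_i(q))$ is a half-flat of dimension $2+(d-k-2)=d-k$ with $p$ on its boundary. If a flat of $U_r$ meets $h$, then its image under $\pi$ meets $h_i(q)$. By Lemma~\ref{lem:miss}, this forces $|D_i(\hat q/|\hat q|,t^r)|<\eta$, which holds for at most $k$ values of $r$.
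\end{proof}

\begin{remark}
The sets $U_r$ are open, so the failure is not caused by degeneracy. For instance, there are arbitrarily large generic families of lines in $\R^3$ such that every point lies in a half-plane meeting at most one of the lines.
\end{remark}

\section{The Spread Selection Lemma and $k$-Centerpoints}\label{sec:spread}

Throughout this section $m=d+1$, and $\mu$ is the probability measure on $[0,\infty)^n$ with density $e^{-(x_1+\cdots+x_n)}$. The \emph{barycenter} $b(K)$ of a convex body $K\subset[0,\infty)^n$ is taken with respect to $\mu$.

We first outline the argument. We cut a large cube into convex pieces that are nearly $m$-dimensional. The smallest coordinates of the barycenter of a piece select a subset of the points. The cutting is arranged so that all the selected subsets contain one point $q$ in their convex hulls, and so that the smallest coordinate has the same value $\theta$ for all pieces. Contracting a piece towards its barycenter moves it away from all coordinate hyperplanes, and this costs little because the piece is nearly $m$-dimensional. Hence every piece that selects $A$ has much of its mass where all coordinates are bounded below and those in $A$ are small. That region has small measure, so few pieces select $A$.

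The partition is provided by the next lemma. It is a standard consequence of Gromov's method, and we prove it at the end of the section.

\begin{lemma}\label{lem:pancakes}
Let $n>m$, let $B=[0,R]^n$ with $R>0$, let $\Phi:B\to\R^m$ be continuous, and let $\eps>0$. Then $B$ can be partitioned, up to a null set, into finitely many convex bodies $K$ of equal $\mu$-measure such that
\begin{itemize}
\item[i)] $\Phi(b(K))$ is the same for all $K$, and
\item[ii)] each $K$ lies within distance $\eps$ of some $m$-flat.
\end{itemize}
\end{lemma}

The cost of a contraction is bounded by two applications of Jensen's inequality.

\begin{lemma}\label{lem:contract}
Let $Y$ be a bounded random point with a log-concave density on an $m$-flat. Let $0<\lambda<1$ and $T(y)=\lambda\,\E Y+(1-\lambda)y$. If $g\geq0$ is measurable and $\ln g(T(Y))$ is integrable, then
$$\E\,g(Y)\geq(1-\lambda)^m\exp\bigl(\E\ln g(T(Y))\bigr).$$
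\end{lemma}

\begin{proof}
Let $\phi$ be the density. It is bounded and has bounded support, so $\ln\phi(Y)$ is integrable. A change of variables gives
$$\E\,g(Y)=(1-\lambda)^m\int g(T(y))\,\phi(T(y))\,dy\geq(1-\lambda)^m\,\E\Bigl[g(T(Y))\frac{\phi(T(Y))}{\phi(Y)}\Bigr].$$
By Jensen's inequality, it suffices to show that $\E\ln\phi(T(Y))\geq\E\ln\phi(Y)$. Concavity of $\ln\phi$ gives $\ln\phi(T(Y))\geq\lambda\ln\phi(\E Y)+(1-\lambda)\ln\phi(Y)$, and it also gives $\ln\phi(\E Y)\geq\E\ln\phi(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
We may assume $n>m$, since otherwise the asserted bounds are at least $1$. Fix $\eps>0$ and let $B=[0,1/\eps]^n$. For $b\in B$, set
$$\theta(b)=\min_ib_i,\qquad\omega_i(b)=\max\{\theta(b)+\eps-b_i,\,0\},\qquad f(b)=\frac{\sum_i\omega_i(b)\,p_i}{\sum_i\omega_i(b)}.$$
The denominator is at least $\eps$, so $\Phi=(f,\theta)$ is a continuous map to $\R^m$. Apply Lemma~\ref{lem:pancakes}, and let $(q_\eps,\theta)$ be the common value of $\Phi$ at the barycenters.

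For a piece $K$ with barycenter $b$, the point $q_\eps$ is a convex combination of the points $p_i$ with $b_i<\theta+\eps$. By Carath\'eodory's theorem, we can choose a set $\sigma(K)$ of at most $m$ such indices with $q_\eps\in\conv\{p_i:i\in\sigma(K)\}$. Let $\sigma_\eps=\sigma(K)$ for a uniformly random piece $K$.

Fix $A\subset[n]$ with $|A|=s$, where $1\leq s\leq m$, and fix $0<\lambda<1$. Put
$$\tau=\theta+\frac{5\eps}{1-\lambda},\qquad\gamma=\frac1{(1-\lambda)\tau}.$$
We use two test functions on $\R^n$:
\begin{align*}
g(y)&=\mathbf 1\bigl[\min_iy_i\geq\lambda\theta-\eps\bigr]\,\exp\Bigl(-\gamma\sum_{i\in A}(y_i-\lambda\theta+\eps)\Bigr),\\
G(x)&=\mathbf 1\bigl[\min_ix_i\geq\lambda\theta-2\eps\bigr]\,\exp\Bigl(-\gamma\sum_{i\in A}(x_i-\lambda\theta)\Bigr).
\end{align*}
Note that $g(y)\leq G(x)$ whenever $|x-y|\leq\eps$. We estimate the integral of $G$ in two ways.

For the upper estimate, bound the density of $\mu$ by $e^{-(x_1+\cdots+x_n)}$ on all of $\R^n$ and integrate one coordinate at a time:
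\begin{equation}\label{eq:upper}
\int G\,d\mu\leq e^{-n(\lambda\theta-2\eps)}\Bigl(\frac{e^{2\gamma\eps}}{1+\gamma}\Bigr)^s\leq e^{-n\lambda\theta+2n\eps}\,e^{2\gamma s\eps}\,\gamma^{-s}.
\end{equation}

For the lower estimate, consider a piece $K$ with $A\subset\sigma(K)$, and let $b$ be its barycenter. Let $X$ be distributed according to $\mu$ conditioned on $K$. Let $Y$ be the orthogonal projection of $X$ onto the $m$-flat given by Lemma~\ref{lem:pancakes}. By Pr\'ekopa's theorem that marginals of log-concave densities are log-concave \cite{Pr73}, Lemma~\ref{lem:contract} applies to $Y$.

We have $|X-Y|\leq\eps$, and so $|b-\E Y|\leq\eps$. Since $X_i\geq0$ and $b_i\geq\theta$, every coordinate of $T(Y)$ satisfies
$$T(Y)_i\geq\lambda(b_i-\eps)+(1-\lambda)(X_i-\eps)\geq\lambda\theta-\eps.$$
Thus the indicator in $g(T(Y))$ is always $1$. Moreover, $\E\,T(Y)_i=\E Y_i\leq\theta+2\eps$ for $i\in A$. Lemma~\ref{lem:contract} now yields
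\begin{equation}\label{eq:lower}
\E\,G(X)\geq\E\,g(Y)\geq(1-\lambda)^m\exp\bigl(-\gamma s\,((1-\lambda)\theta+3\eps)\bigr).
\end{equation}

The pieces with $A\subset\sigma(K)$ have total measure $\mu(B)\Pr[A\subset\sigma_\eps]$. We sum \eqref{eq:lower} over them, weighted by their measures, and compare with \eqref{eq:upper}. Using $\gamma\,((1-\lambda)\theta+5\eps)=1$, we obtain
\begin{align*}
\mu(B)\Pr[A\subset\sigma_\eps]&\leq(1-\lambda)^{-m}\,e^{-n\lambda\theta+2n\eps}\,(e/\gamma)^s\\
&\leq(1-\lambda)^{s-m}\,(e\tau)^se^{-n\lambda\tau}\,e^{5n\eps/(1-\lambda)}.
\end{align*}
The function $(e\tau)^se^{-n\lambda\tau}$ of $\tau>0$ attains its maximum at $\tau=s/(\lambda n)$. Hence, whatever the value of $\theta$,
\begin{equation}\label{eq:main}
\mu(B)\Pr[A\subset\sigma_\eps]\leq(1-\lambda)^{s-m}\Bigl(\frac s{\lambda n}\Bigr)^se^{5n\eps/(1-\lambda)}.
\end{equation}

Neither $q_\eps$ nor $\sigma_\eps$ depends on $A$ or $\lambda$. Let $\eps\to0$ along a sequence for which $q_\eps$ converges to a point $q$ and $\sigma_\eps$ converges in distribution to a random set $\sigma$. Convex hulls of finite sets are closed, so $q\in\conv\{p_i:i\in\sigma\}$ for every value of $\sigma$ of positive probability. As $\mu(B)\to1$, inequality \eqref{eq:main} gives
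$$\Pr[A\subset\sigma]\leq(1-\lambda)^{s-m}\Bigl(\frac s{\lambda n}\Bigr)^s\qquad\text{for all }0<\lambda<1.$$
For $s<m$ we take $\lambda=s/m$, and for $s=m$ we let $\lambda\to1$. In both cases the right-hand side becomes $\kappa_s(m/n)^s$.
\end{proof}

To pass to half-flats we need the following well known observation.

\begin{lemma}\label{lem:face}
Let $S\subset\R^d$ be finite and $q\in\conv(S)$. Then every $(d-k)$-half-flat containing $q$ meets the convex hull of at most $k+1$ points of $S$. For $k<d$, so does every escape of a $(d-k-1)$-flat from $q$ that ends disjoint from $\conv(S)$.
\end{lemma}

\begin{proof}
For a flat $L$ of codimension $j$, let $\Delta(L)$ be the polytope of coefficient vectors of those convex combinations of $S$ that lie in $L$. It is defined by nonnegativity and by $j+1$ linear equations. At a vertex of $\Delta(L)$, the columns of this system that correspond to nonzero coefficients are linearly independent. In particular, at most $j+1$ coefficients are nonzero.

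For a half-flat $h$, take $L=\aff(h)$, so that $j=k$. If $k=d$, any vertex of $\Delta(L)$ will do. Otherwise $h=\{x\in L:u(x)\geq0\}$ for an affine function $u$, and we take a vertex at which $u$ is largest. The corresponding point lies in $h$, because $u(q)\geq0$.

For an escape $(L_t)_{0\leq t\leq1}$, let $t<1$ be the last time at which $L_t$ meets $\conv(S)$. Take a vertex of $\Delta(L_t)$, where now $j=k+1$. If it had $k+2$ nonzero coefficients, they would form the positive solution of a nonsingular square system. Such a solution persists at slightly later times, contrary to the choice of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kcenter}]
Take $q$ and $\sigma$ from Theorem~\ref{thm:spread}, and regard $\sigma$ as a subset of $P$. We may replace $\sigma$ by an inclusion-minimal subset whose convex hull contains $q$, since this does not increase any of the probabilities $\Pr[A\subset\sigma]$.

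First, we show that $|\sigma|=m$ with probability $1-O(1/n)$. Let $1\leq j\leq d$, and suppose that two distinct minimal sets of size $j$ share a subset $S$ of size $j-1$. By minimality $q\notin\aff(S)$, so both sets span the $(j-1)$-flat $\aff(S\cup\{q\})$. This flat then contains $j+1$ points of $P$, contradicting general position. Hence there are at most $\binom n{j-1}$ minimal sets of size $j$, and
$$\Pr[|\sigma|\leq d]\leq\sum_{j=1}^d\binom n{j-1}\kappa_j\Bigl(\frac mn\Bigr)^j=O(1/n).$$

Now fix $k$ and a half-flat or an escape as in the statement. Let $W$ be the family of $(k+1)$-subsets of $P$ whose convex hulls it meets. By Lemma~\ref{lem:face}, the set $\sigma$ contains a member of $W$ whenever $|\sigma|=m$. Therefore
$$1-O(1/n)\leq\sum_{A\in W}\Pr[A\subset\sigma]\leq|W|\,\kappa_{k+1}\Bigl(\frac mn\Bigr)^{k+1},$$
which is the required bound.
\end{proof}

\begin{remark}\label{rem:pentagon}
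Conjecture~\ref{conj:simplices} would follow if Theorem~\ref{thm:spread} held with all $\kappa_s$ equal to $1$, but this already fails in the plane. Place $n/5$ points at each vertex $1,\ldots,5$ of a regular pentagon, and suppose that $\Pr[A\subset\sigma]\leq(3/n)^{|A|}$ for all $A$.

If $q$ lies outside the closed inner pentagon bounded by the diagonals, then $\sigma$ always uses one fixed vertex. That event has probability at most $3/5$. Otherwise, by symmetry, we may assume that $q$ avoids the diagonals $14$, $25$ and $35$. Then $\sigma$ always uses the vertices $1,3$, or $2,4$, or $2,3,5$. These events have total probability at most $2(3/5)^2+(3/5)^3=117/125$. In both cases we get a contradiction.
\end{remark}

It remains to prove Lemma~\ref{lem:pancakes}. For $u\in S^n\subset\R^{n+1}$, let $H(u)=\{x\in\R^n:u_1x_1+\cdots+u_nx_n+u_{n+1}\geq0\}$. We use the theorem below in the form established in \cite[Theorem 3.1 and its proof]{Kl17}.

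\begin{theorem}[\bf Gromov's Convex Partition Theorem \cite{Gr03,Kl17}]\label{thm:gromov}
Let $1\leq\ell\leq n$, and let $S_1,\ldots,S_N$ be $\ell$-dimensional great subspheres of $S^n$. Suppose that $\mathcal I(H(u_1)\cap\cdots\cap H(u_N))\in\R^\ell$ depends continuously on $(u_1,\ldots,u_N)\in S_1\times\cdots\times S_N$. Then $\R^n$ can be cut in $N$ rounds so that $\mathcal I$ takes the same value on all $2^N$ final pieces. In round $i$, each current piece $K$ is replaced by $K\cap H(u)$ and $K\cap H(-u)$, for some $u\in S_i$ that may depend on $K$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:pancakes}]
For $J\subset[n]$ with $|J|=m+1$, let $\pi_J$ be the projection onto the coordinates in $J$. Let $S_J$ be the $(m+1)$-dimensional subsphere of those $u\in S^n$ that have $u_i=0$ for all $i\in[n]\setminus J$. We apply Theorem~\ref{thm:gromov} with $\ell=m+1$, listing each $S_J$ exactly $r$ times, where $r$ is a large integer. The functional is
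$$\mathcal I(K)=\mu(K\cap B)\cdot\bigl(\Phi(b(K\cap B)),\,1\bigr),$$
with $\mathcal I(K)=0$ when $\mu(K\cap B)=0$. It is continuous, because $\Phi$ is bounded and the indicator of $H(u)$ depends continuously on $u$ in $L^1(\mu)$.

From now on we intersect all pieces with $B$. The last coordinate of $\mathcal I$ shows that the final pieces have equal measure, so every cut bisects the measure of the piece being cut. The other coordinates give i).

To prove ii), consider a piece $K$ that is cut into $K^+$ and $K^-$ in a round that uses $S_J$. Let $F$ be a fiber of $\pi_J$ in $K$ of largest $(n-m-1)$-dimensional volume, and denote this volume by $v$. Since $K\supset\frac12(K+F)$, we have $\vol(K)\geq2^{-n}v\vol(\pi_JK)$. The density of $\mu$ on $B$ lies between $e^{-nR}$ and $1$, and hence
$$v\vol(\pi_JK^\pm)\geq\vol(K^\pm)\geq\tfrac12e^{-nR}\vol(K)\geq c\,v\vol(\pi_JK),\qquad\text{where }c=2^{-n-1}e^{-nR}.$$
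The sets $\pi_JK^+$ and $\pi_JK^-$ lie on opposite sides of a hyperplane. So each of them has volume at most $(1-c)\vol(\pi_JK)$. Consequently, every final piece $K$ satisfies $\vol(\pi_JK)\leq(1-c)^rR^{m+1}$ for every $J$.

By the Cauchy--Binet formula, the volume of an $(m+1)$-simplex is at most the sum of the volumes of its projections under the maps $\pi_J$. Thus, for $r$ large enough, every $(m+1)$-simplex in a final piece $K$ has volume less than $\eps^{m+1}/(m+1)!$.

Choose any $z_0\in K$. For $i=1,\ldots,m+1$, choose $z_i\in K$ farthest from $\aff\{z_0,\ldots,z_{i-1}\}$, and let $\rho_i$ be its distance from that flat. Then $\rho_1\geq\cdots\geq\rho_{m+1}$, and the simplex with vertices $z_0,\ldots,z_{m+1}$ has volume $\rho_1\cdots\rho_{m+1}/(m+1)!$. Hence $\rho_{m+1}<\eps$, that is, $K$ lies within distance $\eps$ of the $m$-flat $\aff\{z_0,\ldots,z_m\}$.
\end{proof}

\begin{thebibliography}{99}
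\bibitem{ABET} N. Amenta, M. Bern, D. Eppstein and S.-H. Teng. Regression depth and center points. \emph{Discrete Comput. Geom.} 23 (2000), 305--323.
\bibitem{Ba82} I. B\'ar\'any. A generalization of Carath\'eodory's theorem. \emph{Discrete Math.} 40 (1982), 141--152.
\bibitem{BF84} E. Boros and Z. F\"uredi. The number of triangles covering the center of an $n$-set. \emph{Geom. Dedicata} 17 (1984), 69--77.
\bibitem{BMN} B. Bukh, J. Matou\v{s}ek and G. Nivasch. Stabbing simplices by points and flats. \emph{Discrete Comput. Geom.} 43 (2010), 321--338.
\bibitem{CGH} O. Cheong, X. Goaoc and A. F. Holmsen. Some new results on geometric transversals. \emph{Discrete Comput. Geom.} 72 (2024).
\bibitem{DGMM} J. A. De Loera, X. Goaoc, F. Meunier and N. H. Mustafa. The discrete yet ubiquitous theorems of Carath\'eodory, Helly, Sperner, Tucker, and Tverberg. \emph{Bull. Amer. Math. Soc.} 56 (2019), 415--511.
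\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park. Thresholds versus fractional expectation-thresholds. \emph{Ann. of Math.} 194 (2021), 475--495.
\bibitem{Gr03} M. Gromov. Isoperimetry of waists and concentration of maps. \emph{Geom. Funct. Anal.} 13 (2003), 178--215.
\bibitem{Gr10} M. Gromov. Singularities, expanders and topology of maps. Part 2. \emph{Geom. Funct. Anal.} 20 (2010), 416--526.
\bibitem{Ka08} R. N. Karasev. Dual central point theorems and their generalizations. arXiv:0909.4915.
\bibitem{Kl17} B. Klartag. Convex geometry and waist inequalities. \emph{Geom. Funct. Anal.} 27 (2017), 130--164. Numbering as in arXiv:1608.04121.
\bibitem{Me11} Y. Memarian. On Gromov's waist of the sphere theorem. \emph{J. Topol. Anal.} 3 (2011), 7--36.
\bibitem{MRS11} N. H. Mustafa, S. Ray and M. Shabbir. Ray-shooting depth: computing statistical data depth of point sets in the plane. In \emph{Proc. 19th European Symposium on Algorithms}, 2011.
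\bibitem{MRS15} N. H. Mustafa, S. Ray and M. Shabbir. $k$-centerpoints conjectures for pointsets in $\R^d$. \emph{Internat. J. Comput. Geom. Appl.} 25 (2015).
\bibitem{No26} S. Norin, 2026. Cited here as reported in \emph{Asymptotically sharp bounds for the number of Tverberg partitions}, arXiv:2612.22686. We have not seen Norin's proof and cannot compare it with ours.
\bibitem{Pr73} A. Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.
\bibitem{Ra46} R. Rado. A theorem on general measure. \emph{J. London Math. Soc.} 21 (1946), 291--300.
\end{thebibliography}

\end{document}
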